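# Non-topological ABJM vortices at arbitrary points, and the exact flux region for superimposed vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Tarantello constructed self-dual vortices of any prescribed energy in an Abelian truncation of the mass-deformed ABJM model, assuming that all vortex points coincide. We remove this assumption. For every vortex configuration, each energy outside a discrete set is attained by a one-parameter family of solutions, and for generic configurations every positive energy is attained. For generic configurations the fluxes can be arbitrarily large at fixed energy, in contrast with the superimposed case. For superimposed vortices we determine the set of flux pairs exactly.

## 1. Introduction

Let $P,Q$ be monic complex polynomials of degrees $N_1\ge1$ and $N_2\ge0$, and put $N=N_1+N_2$. Their zeros, counted with multiplicity, are the vortex points. The self-dual equations of Mohammed, Murugan and Nastase [MMN] reduce (see [HT, §2]) to

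$$
\begin{cases}
-\Delta u=e^{u+v}+e^{v}-4\pi\sum_{P(\zeta)=0}\delta_\zeta,\\[1mm]
-\Delta v=e^{u+v}-e^{u}-4\pi\sum_{Q(\zeta)=0}\delta_\zeta,
\end{cases}
\qquad e^u,\ e^v,\ e^{u+v}\in L^1(\mathbb C).
\tag{1.1}
$$

The normalized fluxes and energy are

$$
\gamma_1=\frac1{4\pi}\int(e^{u+v}+e^v),\qquad
\gamma_2=\frac1{4\pi}\int(e^{u+v}-e^u),\qquad
E=\gamma_1-\gamma_2>0 .
$$

The physical fluxes are $2\pi\gamma_i$, and the physical energy is a fixed positive multiple of $E$.

### Previous results

Han and Tarantello [HT] treated $P=z^{N_1}$, $Q=z^{N_2}$ with $N_1,N_2\ge1$. They proved that every solution satisfies

$$N_2+1<\gamma_2<N+1<\gamma_1.\tag{1.2}$$

They also proved that any *one* of $\gamma_1,\gamma_2,E$ can be prescribed in its range, by a one-parameter family of radial solutions. They obtained the inequalities (1.3) below for these solutions and suggested that the flux pairs fill a planar region, but did not determine it.

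To my knowledge these are the best previous results on (1.1), and no solution was known when $PQ$ has two distinct zeros. For the skew-symmetric Chern–Simons system, with nonlinearities $e^v(1-e^u)$ and $e^u(1-e^v)$, the radial flux region and arbitrary configurations were treated by Chern–Yang [CY] and Huang–Lin [HL]. There the maximum principle gives $u,v<0$, which fails for (1.1).

### New results

Call a subset of $\mathbb R$ *locally finite* if it meets every bounded interval in a finite set.

**Theorem 1 (arbitrary vortex points).** *For all $P,Q$ there is a locally finite set $\Sigma\subset(0,\infty)$ with the following property. For each $E\in(0,\infty)\setminus\Sigma$, system (1.1) has a family $(u_\varepsilon,v_\varepsilon)_{0<\varepsilon<\varepsilon_0}$ of pairwise distinct solutions of energy exactly $E$. Moreover:*

1. *$\Sigma$ is finite if $P$ has a simple zero;*
2. *$\Sigma$ is empty for all vortex configurations outside a closed null subset of $\mathbb C^N$.*

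*The same statements hold with $\gamma_1-N-1$ in place of $E$.*

**Theorem 2 (no flux bound for separated vortices).** *Suppose $P$ has two simple zeros which are not zeros of $Q$ and whose midpoint is not a zero of $PQ$.*

1. *For every $E>0$ outside a countable set, there are solutions of energy $E$ with $\gamma_2$ arbitrarily large.*
2. *Every value $\gamma_2>N+1$ outside a locally finite set is attained.*

So the upper bound on $\gamma_2$ in (1.2) fails for generic configurations with $N_1\ge2$.

**Theorem 3 (exact flux region).** *Let $P=z^{N_1}$, $Q=z^{N_2}$ with $N_1,N_2\ge1$, and put $\beta_i=\gamma_i-N_i$. A solution with fluxes $(\gamma_1,\gamma_2)$ exists if and only if*

$$
\beta_2>1,\qquad \beta_1(\beta_2-1)<N_1(N_2+1),\qquad \beta_2(\beta_1-1)>N_2(N_1+1).
\tag{1.3}
$$

*In that case it can be chosen radial.*

I do not know whether $\Sigma$ can be taken empty for every configuration.

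The idea behind Theorems 1 and 2 is that (1.1) becomes conformally invariant when the term $-e^u$ is dropped. The resulting system has radial solutions of every energy, which we call *cores*. We shrink cores onto zeros of $P$ and add Liouville bubbles at equilibrium points. The scheme follows the bubbling constructions for the Liouville equation [BP, DKM], together with the familiar device of removing Lagrange multipliers by a Pohozaev identity. The main new ingredient is the nondegeneracy of the cores (Proposition 3.2).

## 2. Radial solutions and the proof of Theorem 3

Fix integers $n_1\ge1$, $n_2\ge0$, and put $n=n_1+n_2$ and $H=n_1(n_2+1)$. For $\lambda,\mu,\nu\ge0$ let $(U,V)$ be the radial solution of

$$
\begin{aligned}
-\tfrac14\Delta U&=\lambda|x|^{2n}e^{U+V}+\mu|x|^{2n_2}e^V,\\
-\tfrac14\Delta V&=\lambda|x|^{2n}e^{U+V}-\nu|x|^{2n_1}e^U,
\end{aligned}
\qquad U(0)=V(0)=0.
\tag{2.1}
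$$

This is a Volterra system, so the solution is unique and depends analytically on the parameters on compact sets. It is global: $U\le0$, so $V$ is bounded above on bounded sets, and so the right-hand sides are bounded there.

Use the variable $t=\ln|x|^2$, with $'=d/dt$, and set

$$
a=\nu e^{(n_1+1)t+U},\quad b=\mu e^{(n_2+1)t+V},\quad c=\lambda e^{(n+1)t+U+V},\quad p=n_1+U',\quad q=n_2+1+V'.
$$

Then

$$
a'=(p+1)a,\quad b'=qb,\quad c'=(p+q)c,\quad p'=-b-c,\quad q'=a-c,
\tag{2.2}
$$

and consequently

$$pq+b+c-a+\int_{-\infty}^t a=H.\tag{2.3}$$

Let $A,B,C$ be the integrals of $a,b,c$ over $\mathbb R$. If all three are finite, then $p,q$ have finite limits and $a,b,c\to0$ at $+\infty$. In that case put

$$\beta_1=-p(\infty)=B+C-n_1,\qquad \beta_2=1-q(\infty)=C-A-n_2 .$$

From (2.3) and $A+B=\beta_1+n_1-\beta_2-n_2$ we get

$$A=H-\beta_1(\beta_2-1),\qquad B=\beta_2(\beta_1-1)-n_2(n_1+1).\tag{2.4}$$

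**Lemma 2.1.** *Let $\lambda=1$, $A_0<H$ and $B_0<\infty$. The set $\{(\mu,\nu)\in[0,\infty)^2:A\le A_0,\ B\le B_0\}$ is compact. On it $C<\infty$, $\beta_1>0$ and $\beta_2>1$.*

*Proof.* The set is closed by Fatou's lemma. Suppose it is unbounded. A translation of $t$ preserves $A,B$ and replaces $(1,\mu,\nu)$ by

$$(e^{-(n+1)T},\ \mu e^{-(n_2+1)T},\ \nu e^{-(n_1+1)T}).$$

Choosing $T\to\infty$ suitably, we obtain a limit solution with $\lambda=0$, $\max(\mu,\nu)=1$ and $A,B<\infty$. For this solution $q\ge n_2+1$, so $B<\infty$ forces $\mu=0$. Then $p\equiv n_1$ and $A=\infty$, a contradiction.

If $C=\infty$, then $p+q\to-\infty$ and $c$ is integrable, which is absurd. Finally, $p(\infty)q(\infty)=H-A>0$, and $p(\infty)+q(\infty)\le0$ because $c$ is integrable. So both limits are negative. ∎

**Proof of Theorem 3.** *Necessity.* By [HT, §3], every solution, radial or not, satisfies $\beta_1,\beta_2>1$ and

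$$\frac1{4\pi}\int e^{u+v}=(N_1+1)(N_2+1)-(\beta_1-1)(\beta_2-1).$$

Hence $\frac1{4\pi}\int e^u$ and $\frac1{4\pi}\int e^v$ equal the two right-hand sides of (2.4), with $n_i=N_i$. Both integrals are positive, which gives (1.3).

*Sufficiency.* Take $n_i=N_i$ and $\lambda=1$. If $\mu,\nu>0$ and $A,B,C<\infty$, the formulas

$$|z|^2=4\mu\nu e^t,\qquad e^u=c/b,\qquad e^v=c/a$$

define a radial solution of (1.1) with $\gamma_i=N_i+\beta_i$. By (2.4), the pair $(A,B)$ determines the product and the difference of the positive numbers $\beta_1$ and $\beta_2-1$, hence both numbers. It therefore suffices to show that $\Psi=(B,A)$ takes every value in $S=(0,\infty)\times(0,H)$.

Let $\Omega=\{(\mu,\nu)\in[0,\infty)^2:A<H,\ B<\infty\}$; it contains $(0,0)$. At a point of $\Omega$ we have $\beta_2>1$, and also $\beta_1>1$ by (2.4), since $n_2\ge1$. Choose $\eta>0$ and $T$ with

$$p(T)+1<-\eta,\qquad q(T)<-2\eta,\qquad a(T)<\eta^2 .$$

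These inequalities persist for nearby parameters. Since $p$ decreases, they imply $\int_T^\infty a<\eta$, and hence $p+1<-\eta$ and $q<-\eta$ on $[T,\infty)$. By dominated convergence, $\Omega$ is relatively open and

$$\Psi(\mu,\nu)=(\mu\hat B,\nu\hat A),$$

where $\hat A,\hat B$ are continuous and positive on $\Omega$.

By Lemma 2.1, $\Psi:\Omega\to[0,\infty)\times[0,H)$ is proper. So is its restriction $\Omega\cap(0,\infty)^2\to S$, whose Brouwer degree is therefore constant on $S$.

Fix a square $[0,r]^2\subset\Omega$. Since $\Psi^{-1}(0)=\{0\}$, all preimages of a point of $S$ close to $0$ lie in $(0,r)^2$. The linear homotopy from $\Psi$ to the identity maps two sides of the square into the axes and keeps the other two away from $0$. The degree is thus $1$, and $\Psi$ takes every value in $S$. ∎

## 3. Cores

From now on $\lambda=1$ and $\nu=0$ in (2.1). For $\mu=0$ we have

$$U=V=-\ln\Big(1+\frac{|x|^{2n+2}}{(n+1)^2}\Big),\qquad c=\frac{(n+1)^2}{4}\operatorname{sech}^2\frac{(n+1)(t-t_0)}2$$

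for some $t_0$. We use the following classical fact about the Pöschl–Teller potential, which also holds for $n=0$.

**(PT)** For this $c$ and $k>0$, the equation $-\phi''+\frac{k^2}4\phi=2c\phi$ has a nonzero bounded solution only if $k=n+1$. That solution is a multiple of $\sqrt c$.

**Lemma 3.1.** *There is $\mu_*\in(0,\infty]$ such that $\mu\mapsto B$ is an increasing analytic diffeomorphism $(0,\mu_*)\to(0,\infty)$. Near each point of $[0,\mu_*)$, the functions $b,c$ extend holomorphically in $\mu$, with a uniform bound $|b|+|c|\lesssim e^{-\eta|t|}$ for some $\eta>0$.*

*Proof.* Suppose $B(\mu_0)<\infty$. By Lemma 2.1 there are $\eta\in(0,1)$ and $T$ such that, for complex $\mu$ near $\mu_0$,

$$\operatorname{Re}p(T),\ \operatorname{Re}q(T)<-2\eta,\qquad |b(T)|+|c(T)|<\eta^2 .$$

As long as $\operatorname{Re}p,\operatorname{Re}q\le-\eta$ on $[T,t]$, we have $\int_T^t(|b|+|c|)<\eta$. So these inequalities stay strict and hold on all of $[T,\infty)$.

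This gives the holomorphic extension and shows that $\{B<\infty\}$ is relatively open in $[0,\infty)$. Let $[0,\mu_*)$ be its component containing $0$. By Lemma 2.1, $B\to\infty$ as $\mu\to\mu_*$.

Let $\mu\in(0,\mu_*)$, write a dot for $\partial_\mu$, and put

$$Y=b^{-1}\int_{-\infty}^t\dot b,\qquad Z=c^{-1}\int_{-\infty}^t\dot c,\qquad G=bY'=\dot b-qbY .$$

Then $\dot p=-bY-cZ$ and $\dot q=-cZ$. Differentiating (2.3) in $\mu$ gives $cZ'=-G$. Hence

$$G'=bc\,(Y-Z),\qquad (Y-Z)'=(b^{-1}+c^{-1})\,G .$$

At $-\infty$ we have $G\to0$ and $Y-Z\to1/(\mu(n_2+1))>0$. So $G$ is positive and increasing, and $(\beta_2-1)\dot B=G(\infty)>0$. ∎

We call the solutions with $0<\mu<\mu_*$ the **cores of type $(n_1,n_2)$**. They satisfy

$$\beta_1(\beta_2-1)=H,\qquad B=\beta_1+n_1-\beta_2-n_2 .$$

As $B$ increases from $0$ to $\infty$, $\beta_1$ increases from $n_2+1$ to $\infty$, and $\beta_2-1$ decreases from $n_1$ to $0$. Put

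$$\kappa=\beta_1+\beta_2-1=\beta_1+H/\beta_1>1,\qquad \vartheta=\beta_1/\kappa\in(0,1).$$

Each of $\mu,B,\beta_1,\beta_2,\vartheta$ is an analytic coordinate on the family of cores. At infinity,

$$U=-(n_1+\beta_1)\ln|x|^2+O(1),\qquad V=-(n_2+\beta_2)\ln|x|^2+O(1).$$

The $k$-th Fourier mode of the linearization of (2.1) is

$$
-\phi''+\ell^2\phi=c(\phi+\psi)+b\psi,\qquad -\psi''+\ell^2\psi=c(\phi+\psi),\qquad \ell=k/2 .
\tag{3.1}
$$

A core is **nondegenerate** if (3.1) has no nonzero bounded solution for any integer $k\ge1$.

**Proposition 3.2.** *If $n_1=1$, every core is nondegenerate. In general, the values of $B$ for which the core is degenerate form a locally finite set.*

*Proof.* Let $(\phi,\psi)\neq0$ be a bounded real solution of (3.1). Steps 1–3 prove the implication

$$k\ge n_1\quad\Longrightarrow\quad n_2+1<k<n_1+n_2+1 .\tag{3.2}$$

*Step 1: a first-order constraint.* Since $b,c$ decay exponentially, standard asymptotic ODE theory gives

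$$(\phi,\psi)=e^{-\ell|t|}\big((\phi_\pm,\psi_\pm)+o(1)\big)\qquad(t\to\pm\infty),$$

with $(\phi_\pm,\psi_\pm)\ne(0,0)$. These expansions may be differentiated.

Put $W=2\phi'-p\psi-q\phi$. By (2.2) and (3.1),

$$\phi''=\ell^2\phi+q'\phi+p'\psi,\quad \psi''=\ell^2\psi+q'(\phi+\psi),\quad q''=(p+q)q',\quad p''=qp'+pq'.$$

Substitution gives $W''=\ell^2W$. As $W$ is bounded, $W=0$. Letting $t\to\pm\infty$ yields

$$(k-n_2-1)\phi_-=n_1\psi_-,\qquad (k-\beta_2+1)\phi_+=\beta_1\psi_+ .\tag{3.3}$$

*Step 2: an inequality.* Assume $k\ge n_1$, so that $k>\beta_2-1$. Let $\mathsf G=(-\partial_t^2+\ell^2)^{-1}$, which is convolution with $e^{-\ell|t|}/k$. On $\mathcal H=L^2(b\,dt)\oplus L^2(c\,dt)$ define

$$\mathcal T(f_1,f_2)=\big(\mathsf G(cf_2),\ \mathsf G(bf_1+2cf_2)\big).$$

This operator is self-adjoint and Hilbert–Schmidt. With $w=\phi+\psi$, system (3.1) says that $\mathcal T(\psi,w)=(\psi,w)$.

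Let $\mathcal D$ be the space of $f=(f_1,f_2)\in C_c^\infty(\mathbb R)^2$ with $\int e^{\ell t}cf_2=0$. We claim that

$$\langle\mathcal Tf,f\rangle\le\|f\|^2\qquad(f\in\overline{\mathcal D}).\tag{3.4}$$

For $f\in\mathcal D$, let $F_1,F_2$ vanish near $-\infty$ and solve $F_1'+\ell F_1=bf_1$ and $F_2'+\ell F_2=cf_2$. Then $F_2$ has compact support. Also $F_1^2/b$ decays exponentially, because $k>\beta_2-1$. By Plancherel's theorem,

$$\langle\mathcal Tf,f\rangle=2\int(F_1F_2+F_2^2).$$

For a positive weight $m$ with $s=m'/m$ there is the Bochner-type identity

$$
\frac{(F'+\ell F)^2}{m}=\frac{(F'-(\ell+s)F)^2}{m}-s'\,\frac{F^2}{m}+\Big((2\ell+s)\frac{F^2}{m}\Big)' .
$$

Apply it with $m=b$, for which $-s'=c$, and with $m=c$, for which $-s'=b+2c$. This gives

$$\|f\|^2\ge\int\Big(\frac cbF_1^2+\frac bcF_2^2+2F_2^2\Big)\ge\langle\mathcal Tf,f\rangle,$$

and (3.4) follows.

*Step 3: positivity.* We show that $1$ is the largest eigenvalue of $\mathcal T$. Suppose not. Then $\overline{\mathcal D}\ne\mathcal H$ by (3.4). Any vector orthogonal to $\mathcal D$ is a multiple of $(0,e^{\ell t})$, so $\overline{\mathcal D}$ is the hyperplane $\{\int e^{\ell t}cf_2=0\}$.

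The plane spanned by $(\psi,w)$ and a top eigenvector meets this hyperplane nontrivially. On that plane, (3.4) holds only for multiples of $(\psi,w)$. Therefore

$$\psi_+=k^{-1}\int e^{\ell t}cw=0 .$$

By (3.3) also $\phi_+=0$, a contradiction.

So $(\psi,w)$ maximizes the Rayleigh quotient. If $w$ changed sign, taking absolute values of both components would strictly increase that quotient. Also $w\not\equiv0$, since $\psi=\mathsf G(cw)$. We may thus assume $w\ge0$, and then $\psi>0$. Since $\phi-\psi=\mathsf G(b\psi)$, we get

$$\psi_-=k^{-1}\int e^{-\ell t}cw>0,\qquad \phi_--\psi_-=k^{-1}\int e^{-\ell t}b\psi>0 .$$

The first relation in (3.3) now gives $0<k-n_2-1<n_1$. This proves (3.2).

*Step 4: conclusion.* If $n_1=1$, then (3.2) excludes every integer $k\ge1$. In general it excludes every $k\ge n+1$.

For each $1\le k\le n$, apply $\mathsf G$ to write (3.1) as $(1-\mathcal K_\mu)(\phi,\psi)=0$ in $C_b(\mathbb R)^2$. By Lemma 3.1, $\mathcal K_\mu$ is compact and holomorphic on a connected complex neighbourhood of $[0,\mu_*)$. At $\mu=0$ a kernel element has $\phi=\psi$, so it vanishes by (PT). By the analytic Fredholm theorem, $1-\mathcal K_\mu$ is invertible for all but finitely many $\mu$ in each compact subset of $[0,\mu_*)$. ∎

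## 4. A gluing theorem

Choose distinct zeros $z_j^0$ $(j\in I\ne\emptyset)$ of $P$, and finitely many further distinct points $z_j^0$ $(j\in J)$ at which $PQ\ne0$. The set $J$ may be empty. Let $n_{1j},n_{2j}$ be the orders of vanishing of $P,Q$ at $z_j^0$, and put

$$R=PQ\Big/\prod_{j\in I}(z-z_j^0)^{n_{1j}+n_{2j}} .$$

For $j\in I$ choose a core of type $(n_{1j},n_{2j})$, with parameters $\mu_j^0,\beta_{1j},\beta_{2j},\kappa_j$. For $j\in J$ put $\beta_{1j}=\beta_{2j}=\kappa_j=1$. Throughout, $z_j=z_j^0$ is fixed for $j\in I$.

We call these data **balanced** if the following three conditions hold.

- **(B1)** The cores are nondegenerate and all have the same value $\vartheta=\theta^0$.
- **(B2)** $\Gamma_i:=\sum_{j\in I\cup J}(n_{ij}+\beta_{ij})>N_i+1$ for $i=1,2$.
- **(B3)** The points $(z_j^0)_{j\in J}$ form a solution, with invertible Jacobian, of

$$\sum_{l\in I\cup J,\ l\ne j}\frac{\kappa_l+1}{z_j-z_l}-\frac{R'(z_j)}{R(z_j)}=0\qquad(j\in J).\tag{4.1}$$

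**Theorem 4.1.** *Let the data be balanced, and let $\Theta(\gamma_1,\gamma_2)$ be one of $\gamma_1$, $\gamma_2$, $\gamma_1-\gamma_2$. For all small $\varepsilon>0$ there are pairwise distinct solutions $(u_\varepsilon,v_\varepsilon)$ of (1.1) with $\Theta(\gamma_1,\gamma_2)=\Theta(\Gamma_1,\Gamma_2)$. Moreover $\gamma_i\to\Gamma_i$ as $\varepsilon\to0$.*

*Proof.* **Step 1: the unknowns.** Fix $\sigma>0$ such that $4\sigma$ is less than each of

$$\theta^0,\qquad 1-\theta^0,\qquad \Gamma_i-N_i-1,\qquad \beta_{ij}-1\quad(i=1,2,\ j\in I).$$

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. Let $X$ be the Banach space of continuous functions on $\mathbb R^2$ with $\|f\|=\sup\langle x\rangle^{2+\sigma}|f|<\infty$. For $f\in X$ put

$$Mf=\frac1\pi\int f,\qquad \mathcal Pf(x)=-\frac1\pi\int\ln|x-y|^2f(y)\,dy,\qquad Kf=\mathcal Pf-\mathcal Pf(0).$$

Then $-\Delta\mathcal Pf=4f$. Since $\sigma<1$, the standard potential estimates give

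$$\big|\nabla^d\big(\mathcal Pf+Mf\,\ln\langle x\rangle^2\big)\big|\lesssim\|f\|\,\langle x\rangle^{-d-\sigma}\qquad(d=0,1).\tag{4.2}$$

For $F_j=(f_j,h_j)\in X^2$ define

$$\mathcal N_j=|x|^{2(n_{1j}+n_{2j})}e^{Kf_j+Kh_j}\,(1,1)+\mu_j|x|^{2n_{2j}}e^{Kh_j}\,(1,0),$$

where $\mu_j=0$ for $j\in J$. For $j\in I$ let $F_j^0=-\frac14\Delta(U,V)$, where $(U,V)$ is the chosen core. For $j\in J$ let $F_j^0=\langle x\rangle^{-4}(1,1)$. In both cases $F_j^0$ solves $F_j=\mathcal N_j$ (with $\mu_j=\mu_j^0$ if $j\in I$), and

$$MF_j^0=(n_{1j}+\beta_{1j},\ n_{2j}+\beta_{2j}).$$

Our unknown is

$$\xi=\big((F_j,\tau_j)_{j\in I\cup J},\ (\mu_j)_{j\in I},\ (z_j,s_j)_{j\in J},\ \theta\big),$$

with $\tau_j,\mu_j,\theta\in\mathbb R$ and $z_j,s_j\in\mathbb R^2=\mathbb C$. Let $\xi^0$ have the entries $F_j^0$, $\tau_j^0=1/\kappa_j\le1$, $\mu_j^0$, $z_j^0$, $s_j^0=0$ and $\theta^0$.

We work in the closed ball $\mathbb B$ of small fixed radius $\rho$ about $\xi^0$. All estimates are uniform in $\xi\in\mathbb B$ and small $\varepsilon$. Errors $O(\rho)$ in exponents are absorbed by taking $\rho$ small.

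By (4.2), each term of $\mathcal N_j$ is $O(\langle x\rangle^{-2-3\sigma})$, and $|Kf|\lesssim\|f\|\ln(2+|x|)$. So $\mathcal N_j$ is a $C^1$ map into $X^2$. Its derivative is compact, by the extra decay and the Arzelà–Ascoli theorem.

**Step 2: the ansatz and its error.** Put $L=\ln\varepsilon^2$, $\varepsilon_j=\varepsilon^{\tau_j}$ and $x_j=(z-z_j)/\varepsilon_j$. Define

$$
\begin{aligned}
u&=\ln|P|^2+\theta L+\sum_j\big[\mathcal Pf_j(x_j)-\tau_jL\,Mf_j\big],\\
v&=\ln|Q|^2+(1-\theta)L+\sum_j\big[\mathcal Ph_j(x_j)-\tau_jL\,Mh_j\big].
\end{aligned}
\tag{4.3}
$$

By (4.2), the $j$-th bracket in $u$ equals $-Mf_j\ln(\varepsilon_j^2+|z-z_j|^2)+O(\langle x_j\rangle^{-\sigma})$, and similarly for $v$.

Fix open discs $D_j$ centred at $z_j^0$ whose closures are disjoint and contain no zero of $PQ$ except possibly the centre. Take $\rho$ less than half their radii. Fix a smooth partition of unity $(\chi_j)_{j\in I\cup J}$ on $\mathbb C$ with $\chi_j=1$ on $D_j$.

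Outside $\bigcup_j D_j$, the choice of $\sigma$ gives

$$e^u+e^v\lesssim\varepsilon^{4\sigma}\langle z\rangle^{-2-4\sigma}.\tag{4.4}$$

In $D_j$, writing $x=x_j$, we have

$$e^u=\alpha_{1j}|x|^{2n_{1j}}e^{Kf_j(x)+r_{1j}(z)},\qquad e^v=\alpha_{2j}|x|^{2n_{2j}}e^{Kh_j(x)+r_{2j}(z)}.\tag{4.5}$$

Here $r_{ij}(z_j)=0$, $|\nabla r_{ij}|\lesssim1$, and the constants $\alpha_{ij}$ satisfy

$$
\begin{aligned}
\ln\alpha_{1j}&=[\theta-\tau_j(Mf_j-n_{1j})]L+O(1),\\
\ln\alpha_{2j}&=[1-\theta-\tau_j(Mh_j-n_{2j})]L+O(1).
\end{aligned}
\tag{4.6}
$$

Define

$$\Lambda_j=\frac{\varepsilon_j^2\alpha_{1j}\alpha_{2j}}4,\qquad \tilde\Lambda_j=\frac{\varepsilon_j^2\alpha_{2j}}{4\mu_j}\ \ (j\in I),\qquad \tilde\Lambda_j=1\ \ (j\in J).$$

At $\xi^0$ the coefficient of $L$ vanishes in $\ln\Lambda_j$, in $\ln\tilde\Lambda_j$ and, for $j\in I$, in $\ln\alpha_{1j}$. So these quantities and their inverses are $\lesssim\varepsilon^{-O(\rho)}$ on $\mathbb B$. Now set

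$$
\mathcal S_j(x)=\frac{\varepsilon_j^2}{4}\,\chi_j\,\Big(\frac{e^{u+v}}{\Lambda_j}+\frac{e^v}{\tilde\Lambda_j},\ \ \frac{e^{u+v}}{\Lambda_j}-e^u\Big)\Big|_{z=z_j+\varepsilon_jx}.
$$

We claim that

$$|\mathcal S_j-\mathcal N_j|\lesssim\varepsilon_j^{\sigma}\langle x\rangle^{-2-2\sigma}.\tag{4.7}$$

First let $z\in D_j$, so that $\langle x\rangle\lesssim1/\varepsilon_j$. By (4.5), each term of $\mathcal N_j$ occurs in $\mathcal S_j$ multiplied by

$$1+O(\varepsilon_j|x|)=1+O\big((\varepsilon_j|x|)^\sigma\big).$$

The resulting error satisfies (4.7). The remaining terms of $\mathcal S_j$ are bounded by

$$
\begin{aligned}
\varepsilon_j^2e^u&\lesssim\varepsilon_j^2\,\varepsilon^{-O(\rho)}\langle x\rangle^{-2-3\sigma}&&(j\in I),\\
\varepsilon_j^2(e^u+e^v)&\lesssim\varepsilon^{4\sigma}\langle x\rangle^{-2+O(\rho)}\lesssim\varepsilon^{4\sigma}\varepsilon_j^{-2\sigma-O(\rho)}\langle x\rangle^{-2-2\sigma}&&(j\in J).
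\end{aligned}
$$

They also satisfy (4.7).

Now let $z\notin D_j$. Then $\varepsilon_j|x|\gtrsim1$, so $\mathcal N_j$ itself obeys the bound (4.7). Also $\chi_j$ vanishes on the other discs, and $\langle x\rangle\lesssim\langle z\rangle/\varepsilon_j$. Hence (4.4) gives

$$\langle x\rangle^{2+2\sigma}|\mathcal S_j|\lesssim\varepsilon^{4\sigma-O(\rho)}\varepsilon_j^{-2\sigma}\lesssim\varepsilon_j^\sigma .$$

This proves (4.7).

**Step 3: the equations.** Fix a radial function $\omega\in C_c^\infty(\mathbb R^2)$ with $\omega\ge0$, $\omega\not\equiv0$. Put $s_j=0$ for $j\in I$. For $j\in J$ define

$$\Pi_j=\frac1{2\pi i}\oint_{\partial D_j}\Big(u_zv_z\,dz-\tfrac14(e^{u+v}+e^v-e^u)\,d\bar z\Big).$$

We solve the following system, denoted $\mathcal G_\varepsilon(\xi)=0$.

- **(E1)** $F_j-\mathcal S_j-(s_j\cdot x)\,\omega\,(1,1)=0$ for all $j$, and $\nabla Kf_j(0)=0$ for $j\in J$.
- **(E2)** $L^{-1}\ln\Lambda_j=0$ for all $j$, and $L^{-1}\ln\tilde\Lambda_j=0$ for $j\in I$.
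- **(E3)** $\Theta\big(\sum_jMF_j\big)-\Theta(\Gamma_1,\Gamma_2)=0$.
- **(E4)** $\Pi_j=0$ for $j\in J$.

Apart from the $X^2$ components, there are $2|I|+5|J|+1$ real equations and equally many real unknowns.

Define a $C^1$ map $\mathcal G_0$ by three replacements. In (E1), replace $\mathcal S_j$ by $\mathcal N_j$. In (E2), replace the two expressions by

$$1-\tau_j(Mf_j+Mh_j-n_{1j}-n_{2j}-1),\qquad 1-\theta-\tau_j(Mh_j-n_{2j}-1).\tag{4.8}$$

In (E4), replace $\Pi_j$ by

$$\operatorname*{Res}_{z=z_j}\Big(\frac{P'}P-\sum_l\frac{Mf_l}{z-z_l}\Big)\Big(\frac{Q'}Q-\sum_l\frac{Mh_l}{z-z_l}\Big).\tag{4.9}$$

When $MF_l=MF_l^0$ for all $l$, the residue (4.9) equals the left side of (4.1). Hence $\mathcal G_0(\xi^0)=0$.

By (4.2), (4.4), (4.6) and (4.7), the difference $\mathcal E_\varepsilon=\mathcal G_\varepsilon-\mathcal G_0$ tends to $0$ uniformly on $\mathbb B$. For fixed $\varepsilon$, the functions $\mathcal S_j-\mathcal N_j$ are bounded in $C^1_{\rm loc}$, satisfy (4.7), and depend continuously on $\xi$ at each point $x$. So $\mathcal E_\varepsilon$ is continuous and has relatively compact image.

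**Step 4: $d\mathcal G_0(\xi^0)$ is invertible.** This operator is Fredholm of index $0$, so it suffices to show that it is injective. Let $\dot\xi$ lie in its kernel.

Let $j\in I$. The pair $K\dot F_j$ solves the linearization of (2.1) with parameter variation $\dot\mu_j$. Its nonzero Fourier modes are bounded by (4.2) and solve (3.1), so they vanish by (B1). Its radial part vanishes at the origin, so it equals $\dot\mu_j\,\partial_\mu(U,V)$ by uniqueness. With Lemma 3.1 this gives

$$M\dot F_j=\dot\mu_j\,\partial_\mu(\beta_{1j},\beta_{2j}).$$

Let $j\in J$. Then $\dot f_j=\dot h_j$, and $\phi=K\dot f_j$ satisfies

$$-\Delta\phi-8\langle x\rangle^{-4}\phi=4(\dot s_j\cdot x)\,\omega,\qquad \phi(0)=0,\quad\nabla\phi(0)=0 .$$

Test this against the homogeneous solution $(\dot s_j\cdot x)\langle x\rangle^{-2}$. The boundary terms on $|x|=r$ are $O(r^{-1}\ln r)$, so $\dot s_j=0$. The radial part of $\phi$ vanishes because $\phi(0)=0$. By (PT) with $n=0$, $\phi$ is then a linear function times $\langle x\rangle^{-2}$. Since $\nabla\phi(0)=0$, we get $\phi=0$ and $\dot F_j=0$.

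The linearizations of (4.8) are now those of the equations $\tau_j\kappa_j=1$ and, for $j\in I$, $\tau_j\kappa_j(1-\vartheta_j)=1-\theta$. Here $\kappa_j,\vartheta_j$ vary along the family of cores for $j\in I$. Thus $\dot\vartheta_j=\dot\theta$ for all $j\in I$, and (E3) gives

$$\dot\theta\sum_{j\in I}\frac{d}{d\vartheta}\Theta(\beta_{1j},\beta_{2j})=0 .$$

All terms of the sum have the same strict sign, because $d\beta_1/d\vartheta>0>d\beta_2/d\vartheta$. So $\dot\theta=0$, and all $\dot\mu_j$, $\dot F_j$, $\dot\tau_j$ vanish. Finally, (B3) gives $\dot z_j=0$.

By the inverse function theorem, $\mathcal G_0$ has a local inverse, defined on a closed ball about $0$ and with values in $\mathbb B$. For small $\varepsilon$, the map $-\mathcal E_\varepsilon\circ\mathcal G_0^{-1}$ is a continuous compact self-map of that ball. Schauder's theorem gives $\xi_\varepsilon$ with $\mathcal G_\varepsilon(\xi_\varepsilon)=0$. Since $\mathcal G_0(\xi_\varepsilon)\to0$, we have $\xi_\varepsilon\to\xi^0$.

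**Step 5: the multipliers vanish.** By (E1), (E2) and $\sum\chi_j=1$, the pair (4.3) satisfies (1.1) with the additional source $\sum_{j\in J}S_j$ in both equations, where

$$S_j=4\varepsilon_j^{-2}(s_j\cdot x_j)\,\omega(x_j).$$

For small $\varepsilon$, $S_j$ is supported in $D_j$. For $j\in J$, the functions $u,v$ are smooth near $\overline{D_j}$ by elliptic regularity, and there

$$-4\,\partial_{\bar z}(u_zv_z)=\partial_z(e^{u+v}+e^v-e^u)+S_j\,\partial_z(u+v).$$

By Stokes' theorem, $\Pi_j=-\frac1{4\pi}\int_{D_j}S_j\,\partial_z(u+v)$. So (E4) gives

$$\int(s_j\cdot x)\,\omega(x)\,\nabla_x(u+v)\,dx=0 .$$

By (4.5) and $\xi_\varepsilon\to\xi^0$, we have $\nabla_x(u+v)=-4x\langle x\rangle^{-2}+o(1)$ on the support of $\omega$. Taking the scalar product with $s_j$ gives

$$\int(s_j\cdot x)^2\,\omega\,\langle x\rangle^{-2}\,dx=o(1)\,|s_j|^2 .$$

Hence $s_j=0$ for small $\varepsilon$.

So $(u,v)$ solves (1.1), the integrability conditions following from (4.4). Its fluxes are $(\gamma_1,\gamma_2)=\sum_jMF_j$, and the claims about them follow from (E3) and $\xi_\varepsilon\to\xi^0$. Finally, (4.2) and (4.3) give

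$$u+v+(\gamma_1+\gamma_2-N)\ln|z|^2\to\ln\varepsilon^2\qquad(|z|\to\infty).$$

Thus different values of $\varepsilon$ give different solutions. ∎

## 5. Balanced data

The equations (4.1) are electrostatic equilibrium equations of Stieltjes type (cf. [Sz, §6.7]). With one core they can be solved explicitly.

### Proof of Theorem 1

Choose a zero of $P$, simple if possible, and translate it to $0$. Let $I$ consist of this point, with orders $(n_1,n_2)$, and choose a core of that type. Then

$$R=PQ/z^{n_1+n_2}=\sum_{l=0}^mR_lz^l,\qquad m=N-n_1-n_2,\qquad R_0\ne0 .$$

We take $|J|=m$. Then

$$\Gamma_1=N-n_2+\beta_1>N+1,\qquad \Gamma_2=N-n_1+\beta_2>N_2+1,\qquad \Gamma_1-\Gamma_2=B .$$

So (B2) holds. Both $B$ and $\Gamma_1-N-1$ increase from $0$ to $\infty$ along the family of cores.

If $m=0$, condition (B3) is void. Otherwise define

$$g(z)=\sum_{l=0}^m\frac{R_l}{l+\kappa}\,z^l=\int_0^1s^{\kappa-1}R(sz)\,ds,\qquad\text{so that}\qquad zg'+\kappa g=R .$$

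**Claim.** *If $g$ and $R$ have no common zero, then the zeros of $g$ are distinct, are not vortex points, and satisfy (B3).*

We have $g(0)\ne0$, and $z_jg'(z_j)=R(z_j)\ne0$ at each zero $z_j$ of $g$. This gives the first two assertions.

For any polynomial $\tilde g$ with $m$ simple zeros $z_j$ that are not vortex points, the residue of $z^{-\kappa-1}R/\tilde g^2$ at $z_j$ (for a local branch of the power) is

$$\frac{z_j^{-\kappa-1}R(z_j)}{\tilde g'(z_j)^2}\Big(\frac{R'(z_j)}{R(z_j)}-\frac{\kappa+1}{z_j}-\sum_{l\in J\setminus\{j\}}\frac2{z_j-z_l}\Big).$$

So, up to nonvanishing factors, (4.1) says that these residues are zero. This holds for $\tilde g=g$, because $z^{-\kappa-1}R/g^2=-(z^{-\kappa}/g)'$.

An element of the kernel of the Jacobian corresponds to a polynomial $\dot g$ of degree less than $m$ such that $z^{-\kappa-1}R\dot g/g^3$ has no residue at any $z_j$. Near $z_j$ this function then has a meromorphic primitive $\Phi_j$, with a pole of order at most $2$.

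Let $r=h/g^2$ be the sum of the principal parts of the functions $z^\kappa\Phi_j$, where $h$ is a polynomial. The rational function $R\dot g/g^3-(zr'-\kappa r)$ has no poles and vanishes at infinity. Hence

$$zr'-\kappa r=R\dot g/g^3 .\tag{5.1}$$

Since $\kappa>0$, comparison at infinity gives $r=O(z^{-m-1})$, that is, $\deg h<m$. Comparison of the third-order poles gives $h(z_j)=-\dot g(z_j)/2$ for every $j$. Therefore $h=-\dot g/2$. Equation (5.1) now reduces to $z\dot g'+\kappa\dot g=0$, so $\dot g=0$. This proves the Claim.

For each zero $\zeta$ of $R$, the value $g(\zeta)$ is a rational function of $\kappa$. It is not identically zero, since it has a pole at $\kappa=0$. So the hypothesis of the Claim fails for only finitely many $\kappa$. Since $\kappa=\beta_1+H/\beta_1$, it fails for only finitely many cores.

Exclude these cores and the degenerate ones, and let $\Sigma$ be the corresponding set of values of $B$ (or of $\Gamma_1-N-1$). By Proposition 3.2, $\Sigma$ is locally finite, and it is finite if $n_1=1$. For all other values Theorem 4.1 gives the required solutions.

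It remains to prove assertion 2. We may assume that all vortex points are distinct, and we place the core at the first zero of $P$. No core of type $(1,0)$ is degenerate, so we are done if $m=0$. Otherwise write $R=\prod_{l=1}^m(z-\zeta_l)$.

For each fixed $\kappa>0$, the value $g(\zeta_i)$ is a polynomial in $(\zeta_1,\dots,\zeta_m)$. It is nonzero: when the other $\zeta_l$ vanish, it equals $\zeta_i^m\int_0^1s^{\kappa+m-2}(s-1)\,ds$. Hence the semialgebraic set

$$\{(\kappa,\zeta)\in(0,\infty)\times\mathbb C^m:\ g(\zeta_i)=0\text{ for some }i\}$$

has real dimension at most $2m-1$. So does the closure of its projection to $\mathbb C^m$, which is therefore a null set. Outside this closure $\Sigma$ is empty. ∎

### Proof of Theorem 2

Let $I$ consist of the two given zeros, and place the same core of type $(1,0)$ at both. Condition (B1) holds by Proposition 3.2. With $|J|=m\ge N-1$ and $\beta_1\in(1,\infty)$ we have

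$$\kappa=\beta_1+\beta_1^{-1},\qquad \Gamma_1=m+2+2\beta_1,\qquad \Gamma_2=m+2+2\beta_1^{-1}.$$

So (B2) holds.

The system (4.1) is covariant under complex affine maps. To solve it we may therefore assume that the two zeros are $\pm1$, and then $R(0)\ne0$. Put $z_j=\delta y_j$ with $\delta=(\kappa+1)^{-1/2}$. The system becomes

$$\sum_{l\ne j}\frac1{y_j-y_l}-\frac{y_j}{1-\delta^2y_j^2}=\frac\delta2\,\frac{R'(\delta y_j)}{R(\delta y_j)}\qquad(1\le j\le m).$$

At $\delta=0$ this is the critical point equation of

$$\sum_{l<j}\ln(y_j-y_l)-\frac12\sum_jy_j^2$$

on the real chamber $\{y_1<\dots<y_m\}$. This function attains its maximum and has negative definite Hessian. By the implicit function theorem, for all large $\kappa$ the system (4.1) has a solution with invertible Jacobian whose entries are distinct and are not vortex points.

The set of $\kappa\in\mathbb C$ for which such a solution exists is the projection of a locally closed algebraic set. By Chevalley's theorem it is constructible, hence finite or cofinite. It is infinite, so it is cofinite. Thus for each $m\ge N-1$, balanced data exist for all but finitely many $\beta_1\in(1,\infty)$.

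For assertion 1, exclude the countably many $\beta_1$ that are exceptional for some $m$. Apply Theorem 4.1 with the prescribed energy $E=2(\beta_1-\beta_1^{-1})$, and let $m\to\infty$.

For assertion 2, apply Theorem 4.1 with $\Theta=\gamma_2$. For each $m\ge N-1$, all but finitely many values in $(m+2,m+4)$ are attained. These intervals cover $(N+1,\infty)$. ∎

## References

[BP] S. Baraket, F. Pacard, *Construction of singular limits for a semilinear elliptic equation in dimension 2*, Calc. Var. PDE 6 (1998), 1–38.

[CY] J.-L. Chern, S.-G. Yang, *The non-topological fluxes of a two-particle system in the Chern–Simons theory*, J. Differential Equations 256 (2014).

[DKM] M. del Pino, M. Kowalczyk, M. Musso, *Singular limits in Liouville-type equations*, Calc. Var. PDE 24 (2005), 47–81.

[HL] G. Huang, C.-S. Lin, *Existence of non-topological solutions for a skew-symmetric Chern–Simons system*, arXiv:1401.1251.

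[HT] X. Han, G. Tarantello, *Non-topological vortex configurations in the ABJM model*, Comm. Math. Phys. 352 (2017); arXiv:1605.07219.

[MMN] A. Mohammed, J. Murugan, H. Nastase, *Abelian-Higgs and vortices from ABJM: towards a string realization of AdS/CMT*, arXiv:1206.7058.

[Sz] G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
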